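\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[Sparse domination by greedy selection]{Sparse domination by greedy
selection for multilinear singular integrals with $L^r$-H\"ormander condition}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of K.~Li's pointwise sparse domination theorem for
multilinear singular integrals under the $L^r$-H\"ormander condition. The cubes
are chosen as in the Vitali covering lemma, so that they form a sparse family by
definition, and the domination is a finite telescoping sum. No
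Calder\'on--Zygmund decomposition, packing estimate or recursive inequality is
needed.
\end{abstract}

\maketitle

\section{Introduction and main results}

The purpose of this note is to simplify the proof of pointwise sparse domination
for singular integrals, linear or multilinear. A family $\mathcal S$ of cubes in
$\Rn$ is called sparse, with constant $0<\gamma<1$, if one can assign to the
cubes $R\in\mathcal S$ pairwise disjoint subsets of measure at least
$\gamma|R|$. Lerner \cite{Ler13} bounded Calder\'on--Zygmund operators in norm by
sums of averages over such families, and so obtained a new proof of Hyt\"onen's
$A_2$ theorem \cite{Hyt}. Pointwise bounds are due to Conde-Alonso and Rey
\cite{CR} and to Lerner and Nazarov \cite{LN}, and for Dini kernels to Lacey
\cite{Lac}; see also \cite{HRT}. Lerner \cite{Ler16} then found a general
principle behind these bounds. Li \cite{Li} extended it to the multilinear
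setting and applied it to kernels of still lower regularity.

We need some notation to state Li's two theorems. Fix $m\ge1$ and
$1\le r<\infty$. All cubes are half-open, with sides parallel to the axes. For
$\vec f=(f_1,\dots,f_m)$ and a cube $R$, put
\[
\vec f\chi_R=(f_1\chi_R,\dots,f_m\chi_R),\qquad
\langle\vec f\,\rangle_R=\prod_{i=1}^m\Big(\frac1{|R|}\int_R|f_i|^r\Big)^{\frac1r}.
\]
An operator $U$, not necessarily multilinear or multi-sublinear, is of
\emph{weak type $s$} if
$\|U(\vec f\,)\|_{L^{s/m,\infty}}\le C\prod_i\|f_i\|_{L^s}$. The best constant $C$
is denoted by $\|U\|_s$. The grand maximal truncation of an operator $T$ is
\[
\mathcal M_T(\vec f\,)(z)=\sup_{R\ni z}\,\esssup_{x\in R}
|T(\vec f\,)(x)-T(\vec f\chi_{3R})(x)|.
\]

\begin{Theorem}[Li \cite{Li}]\label{thm:1}
Let $1\le q\le r$, let $T$ be of weak type $q$ and let $\mathcal M_T$ be of weak
type $r$. Given $f_1,\dots,f_m\in L^r(\Rn)$ with compact support, one can find a
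sparse family $\mathcal S$ for which
\[
|T(\vec f\,)|\le c_{m,n}\big(\|T\|_q+\|\mathcal M_T\|_r\big)
\sum_{R\in\mathcal S}\langle\vec f\,\rangle_R\,\chi_R\qquad\text{a.e. in }\Rn.
\]
\end{Theorem}

By a multilinear singular integral with kernel $K$ we mean an $m$-linear operator
$T$ such that, for compactly supported $f_i\in L^r(\Rn)$,
\begin{equation}\label{eq:kernel}
T(\vec f\,)(x)=\int_{(\Rn)^m}K(x,\vec y\,)\prod_{i=1}^mf_i(y_i)\dd\vec y
\qquad\text{for a.e. }x\notin\bigcap_{i=1}^m\supp f_i.
\end{equation}
The $m$-linear $L^r$-H\"ormander condition is
\begin{equation}\label{eq:hormander}
K_r:=\sup_R\sup_{x,z\in\frac12R}\sum_{k=1}^\infty|2^kR|^{\frac mr}
\|K(x,\cdot)-K(z,\cdot)\|_{L^{r'}((2^kR)^m\setminus(2^{k-1}R)^m)}<\infty,
\end{equation}
where $r'=\infty$ if $r=1$. The main theorem is the following.

\begin{Theorem}[Li \cite{Li}]\label{thm:2}
Let $T$ be a multilinear singular integral of weak type $r$ whose kernel
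satisfies \eqref{eq:hormander}. Given $f_1,\dots,f_m\in L^r(\Rn)$ with compact
support, one can find a sparse family $\mathcal S$ for which
\[
|T(\vec f\,)|\le c_{m,n}\big(\|T\|_r+K_r\big)
\sum_{R\in\mathcal S}\langle\vec f\,\rangle_R\,\chi_R\qquad\text{a.e. in }\Rn.
\]
\end{Theorem}

In both theorems $\gamma$ depends only on $n$.

The simplest earlier proof of Theorem \ref{thm:2} that we know is that of Lerner
and Ombrosi \cite[Theorems 2.2 and 3.4]{LO}, which does without $\mathcal M_T$.
Like \cite{Ler16,Li}, it covers an exceptional set by Calder\'on--Zygmund cubes,
estimates their total measure, derives a recursive inequality, iterates it, and
patches the local results together. This scheme was put in abstract form in
\cite{LLO} and is the one used in recent work such as \cite{CLR,DP,Ler26}. A
different method \cite{CCDO}, also based on the Calder\'on--Zygmund
decomposition, gives domination in the dual form.

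We proceed in another way. Attach to \emph{every} dyadic cube $Q$ the set
$E_Q\subset Q$ on which the weak type bounds give good estimates. Going from
large cubes to small ones, keep $Q$ whenever $E_Q$ misses all the sets kept so
far. Sparseness then requires no estimate. A rejected cube shares a good point
with a larger selected cube, and one such point is enough to compare the
truncations of $T$ to the two cubes.

The ingredients have the following sources. The truncations
$T(\vec f\chi_{3Q})$ come from \cite{Ler16,Li}, and the kernel estimate
\eqref{eq:osc} is the standard one, used also in \cite{Li}. Comparing two
truncations at a point that is good for both is the idea of \cite{LO}. Linking
cubes through intersecting large subsets goes back to the stopping time proof of
the oscillation estimate in \cite[Section 10]{LN}. What appears to be new is to
apply Vitali's selection rule to the good sets, so that these same sets witness
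sparseness.

Section \ref{sect:2} contains the proofs, for all $m$. The only theorems used are
the weak type $(1,1)$ of the Hardy--Littlewood maximal operator $M$ and
Lebesgue's differentiation theorem. Section \ref{sect:3} compares the argument
with the earlier ones and records two variants.

\section{Proof of Theorems \ref{thm:1} and \ref{thm:2}}\label{sect:2}

Fix $\vec f$ and a cube $B$ containing the supports of all the $f_i$. Let
$\mathcal D$ be the family of standard dyadic cubes. For $Q\in\mathcal D$ with
dyadic parent $\widehat Q$, write
\[
T_Q=T(\vec f\chi_{3Q}),\qquad Q^*=3\widehat Q,\qquad
a_Q=\langle\vec f\,\rangle_{Q^*}.
\]
We begin with the selection, which uses no property of $T$.

\begin{Lemma}\label{lm:select}
For each $Q\in\mathcal D$ let $E_Q\subset Q$ be a measurable set with
$|E_Q|\ge\frac12|Q|$. Write $P\to Q$ if $P\subseteq Q$ and
$E_P\cap E_Q\ne\emptyset$. Suppose there is a constant $A$ such that, whenever
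$P\to Q$,
\begin{enumerate}
\item[(i)] $|T_P|\le Aa_Q$ on $E_P$;
\item[(ii)] $|T_{\widehat Q}-T_P|\le Aa_Q$ a.e. on $P$.
\end{enumerate}
Then $|T(\vec f\,)|\le2A\sum_{R\in\mathcal S}\langle\vec f\,\rangle_R\,\chi_R$
a.e., where $\mathcal S$ is a sparse family with $\gamma=\frac12 6^{-n}$.
\end{Lemma}

\begin{proof}
Let $\mathcal D_0=\{P\in\mathcal D:B\not\subset3P\}$, so that $T_P=T(\vec f\,)$ for
$P\notin\mathcal D_0$. The family $\mathcal D_0$ contains all sufficiently small
dyadic cubes, but only finitely many ancestors of any given cube. By induction on
the number of these ancestors, the following rule defines a subfamily
$\mathcal F\subset\mathcal D_0$:
\[
P\in\mathcal F\quad\Longleftrightarrow\quad
E_P\cap E_Q=\emptyset\ \text{ for all $Q\in\mathcal F$ with $Q\supsetneq P$}.
\]
Since dyadic cubes are nested or disjoint, the sets $E_Q$, $Q\in\mathcal F$, are
pairwise disjoint. As $|Q^*|=6^n|Q|$, the family
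$\mathcal S=\{Q^*:Q\in\mathcal F\}$ is sparse with the stated constant. Moreover,
every $P\in\mathcal D_0$ satisfies $P\to Q$ for some $Q\in\mathcal F$: take $Q=P$
if $P\in\mathcal F$, and use the rule otherwise.

The complement of $\bigcup_{P\in\mathcal D_0}E_P$ fills at most half of each small
dyadic cube, so it is null by the differentiation theorem. It is therefore enough
to consider a point $x\in E_{P_0}$, with $P_0\in\mathcal D_0$, which lies outside
the countably many null sets in (ii). As long as $P_j\in\mathcal D_0$, choose
$Q_j\in\mathcal F$ with $P_j\to Q_j$ and put $P_{j+1}=\widehat Q_j$. The cubes
$P_j$ increase strictly, so we arrive at some $P_N\notin\mathcal D_0$. By (i) and
(ii),
\[
|T(\vec f\,)(x)|=|T_{P_N}(x)|
\le|T_{P_0}(x)|+\sum_{j=0}^{N-1}|T_{\widehat Q_j}(x)-T_{P_j}(x)|
\le2A\sum_{j=0}^{N-1}\langle\vec f\,\rangle_{Q_j^*}.
\]
The $Q_j^*$ are distinct members of $\mathcal S$ containing $x$, and the lemma
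follows.
\end{proof}

The sets $E_Q$ will come straight from the weak type bounds. Let $U$ be of weak
type $s$, where $1\le s\le r$, and let $R\subseteq Q^*$ be a cube. H\"older's
inequality gives
$\|U(\vec f\chi_R)\|_{L^{s/m,\infty}}\le\|U\|_s|Q^*|^{m/s}a_Q$, and hence
\begin{equation}\label{eq:weak}
\big|\{|U(\vec f\chi_R)|>6^{m(n+1)}\|U\|_s\,a_Q\}\big|
\le6^{-s(n+1)}|Q^*|\le\tfrac16|Q|.
\end{equation}
This applies to the maximal operator
$\mathcal M_r(\vec g\,)(z)=\sup_{R\ni z}\langle\vec g\,\rangle_R$, for which
$\|\mathcal M_r\|_r\le(3^nm)^m$. Indeed, if all $\|g_i\|_{L^r}=1$, then
$\{\mathcal M_r(\vec g\,)>t\}$ is covered by the $m$ sets
$\{M(|g_i|^r)>t^{r/m}\}$, each of measure at most $3^nt^{-r/m}$.

Let $\|T\|$ stand for $\|T\|_q$ in Theorem \ref{thm:1} and for $\|T\|_r$ in Theorem
\ref{thm:2}. Put $c=(6^{n+1}3^nm)^m$ and
\[
G_Q=\big\{z\in Q:\ |T_Q(z)|\le c\|T\|a_Q,\quad
\mathcal M_r(\vec f\chi_{Q^*})(z)\le c\,a_Q\big\}.
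\]
By \eqref{eq:weak}, $|G_Q|\ge\frac23|Q|$. If a dyadic cube $P\subseteq Q$ contains
a point $z\in G_Q$, then $z\in P^*\subseteq Q^*$, so that
\begin{equation}\label{eq:first}
a_P\le c\,a_Q,\qquad\text{and therefore}\qquad
|T_P|\le c^2\|T\|a_Q\ \text{ on }G_P.
\end{equation}
Thus (i) holds for any sets $E_Q\subset G_Q$ and any $A\ge c^2\|T\|$. In each
theorem, one more condition on $E_Q$ gives (ii). The two proofs are independent
of each other.

\begin{proof}[Proof of Theorem \ref{thm:1}]
Take
\[
E_Q=\{z\in G_Q:\ \mathcal M_T(\vec f\chi_{Q^*})(z)\le c\|\mathcal M_T\|_r\,a_Q\}.
\]
Then $|E_Q|\ge\frac12|Q|$ by \eqref{eq:weak}. Let $P\to Q$ and
$z\in E_P\cap E_Q$. Since $z\in P$ and $3P\subset Q^*$, the definition of
$\mathcal M_T$ shows that
\[
|T_{\widehat Q}-T_P|\le\mathcal M_T(\vec f\chi_{Q^*})(z)
\le c\|\mathcal M_T\|_r\,a_Q\qquad\text{a.e. on }P.
\]
Lemma \ref{lm:select} applies with $A=c^2(\|T\|+\|\mathcal M_T\|_r)$.
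\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
For dyadic cubes $P\subseteq Q$, split each $f_i\chi_{Q^*}$ into $f_i\chi_{3P}$ and
$f_i\chi_{Q^*\setminus3P}$. By multilinearity and \eqref{eq:kernel},
\[
\Delta(x):=T_{\widehat Q}(x)-T_P(x)
=\int_{(Q^*)^m\setminus(3P)^m}K(x,\vec y\,)\prod_{i=1}^mf_i(y_i)\dd\vec y,
\qquad x\in P\setminus Z,
\]
where one null set $Z$ serves for all the countably many pairs $P,Q$. Take
\[
E_Q=\{z\in G_Q\setminus Z:\ |T_{\widehat Q}(z)|\le c\|T\|a_Q\}.
\]
Again $|E_Q|\ge\frac12|Q|$ by \eqref{eq:weak}. Let $P\to Q$ and
$z\in E_P\cap E_Q$. By \eqref{eq:first},
\[
|\Delta(z)|\le|T_{\widehat Q}(z)|+|T_P(z)|\le(c+c^2)\|T\|a_Q.
\]
Now let $x\in P\setminus Z$ and $R_k=2^k(3P)$. Both $x$ and $z$ lie in
$\frac12R_0$, so H\"older's inequality and \eqref{eq:hormander} give
\begin{equation}\label{eq:osc}
\begin{split}
|\Delta(x)-\Delta(z)|
&\le\sum_{k=1}^\infty
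\|K(x,\cdot)-K(z,\cdot)\|_{L^{r'}(R_k^m\setminus R_{k-1}^m)}
|R_k|^{\frac mr}\langle\vec f\chi_{Q^*}\rangle_{R_k}\\
&\le K_r\,\mathcal M_r(\vec f\chi_{Q^*})(z)\le cK_r\,a_Q.
\end{split}
\end{equation}
Hence (ii) holds, and Lemma \ref{lm:select} applies with $A=2c^2(\|T\|+K_r)$.
\end{proof}

\section{Some remarks}\label{sect:3}

Nothing in this section is needed for the proofs above.

\begin{Remark}
The proof of Theorem \ref{thm:2} in \cite{Li} involves the following steps.
\begin{enumerate}
\item[(a)] A Cotlar type inequality, which yields the weak type of $\mathcal M_T$.
\item[(b)] A bound for $T$ in terms of a local version of $\mathcal M_T$ at points
of approximate continuity.
\item[(c)] A Calder\'on--Zygmund decomposition of the indicator of an exceptional
set. The lower density bound controls the total measure of the stopping cubes,
and the upper one provides a good point in each of them.
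\item[(d)] A recursive inequality and its infinite iteration.
\item[(e)] A partition of $\Rn$, used to pass from the local estimate to the
global one.
\end{enumerate}
The proof in \cite{LO} removes (a) and (b) and retains (c), (d) and (e). Here
these three steps are replaced by Lemma \ref{lm:select}. The family $\mathcal F$
is still defined by induction, but the measure of a union of selected cubes is
never estimated, and the common good point never has to be found. Disjointness is
what it means for a cube to be selected, and the existence of that point is what
it means for a cube to be rejected. For the same reason, $\frac12$ may be replaced
in the lemma by any $\eta\in(0,1)$, with $\gamma=\eta6^{-n}$ and no other change.
\end{Remark}

\begin{Remark}
Lerner and Ombrosi \cite{LO} showed that $\mathcal M_T$ can be replaced in Theorem
\ref{thm:1} by
\[
\mathcal M_T^\#(\vec f\,)(z)=\sup_{R\ni z}\,
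\operatorname{osc}_R\big(T(\vec f\,)-T(\vec f\chi_{3R})\big),
\]
where $\operatorname{osc}_Rg=\esssup_{x,x'\in R}|g(x)-g(x')|$. This also follows
from the proof of Theorem \ref{thm:2}, with $\|T\|=\|T\|_q$. By Fubini's theorem we
can choose the null set $Z$ so that
$\|\Delta-\Delta(z)\|_{L^\infty(P)}\le\operatorname{osc}_P\Delta$ for all
$P\subseteq Q$ and $z\in P\setminus Z$. Add to the definition of $E_Q$ the
condition
$\mathcal M_T^\#(\vec f\chi_{Q^*})(z)\le c\|\mathcal M_T^\#\|_r\,a_Q$. It takes the
place of \eqref{eq:osc}, and the lemma applies with $\eta=\frac13$.
\end{Remark}

\begin{Remark}
The statements in \cite{Li} do not specify $\gamma$, but the recursive proofs give
$\gamma=\frac123^{-n}$. Greedy selection gives this value too. Replace $Q^*$ by
$3Q$ and $T_{\widehat Q}$ by $T_Q$ in the definitions of $a_Q$, $G_Q$ and $E_Q$, and
enlarge $c$ so that $|Q\setminus E_Q|\le2^{-n-2}|Q|$. The estimates of Section
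\ref{sect:2} then show that $P\to Q$ implies (i), $a_P\le c\,a_Q$, and
$|T_Q-T_P|\le Aa_Q$ a.e. on $P$. In addition $Q\to\widehat Q$ for every $Q$, because
$|Q\setminus E_Q|+|\widehat Q\setminus E_{\widehat Q}|<|Q|$.

Use a dyadic lattice in which every bounded set lies in some cube
\cite[Section 2]{LN}, and select $\mathcal F$ by the same rule among the cubes not
containing $B$. Form the same chain, ending it at the first $Q_j$ with
$B\subset3Q_j$. Until then it can be continued, since $\widehat Q_j\subset3Q_j$ does
not contain $B$. We have
\[
|T_{Q_0}(x)|\le2Aa_{Q_0},\qquad
|T_{Q_{j+1}}(x)-T_{Q_j}(x)|\le(1+c)Aa_{Q_{j+1}},
\]
the second because $Q_j\to\widehat Q_j\to Q_{j+1}$. Summing gives both theorems with
$\mathcal S=\{3Q:Q\in\mathcal F\}$ and $\gamma=(1-2^{-n-2})3^{-n}$.
\end{Remark}

\end{document}
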